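\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title{Linear SPDEs with arbitrary harmonizable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine when a linear evolution equation or system with constant coefficients, driven by a space-time stationary noise, has a random field solution. The criterion is that the covariance measure of the noise integrates an explicit function of the characteristic roots. The order of the equation is arbitrary, and the covariance measure need not be a product, have a density, or be regular in any sense. For the wave equation this removes all the hypotheses of a theorem of Balan, whose condition turns out to be neither necessary nor sufficient in general. The method also covers time-fractional equations, where it proves the necessity of a condition that Chen, Lee and Xia showed to be sufficient.
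\end{abstract}

\section{Introduction}

The first question about a linear SPDE $Lu=\dot X$ is whether its solution is a random field or only a random distribution. For the heat and wave equations with a spatially homogeneous noise that is white in time, the answer is given by Dalang's condition \cite{dalang99}. Balan and Tudor \cite{BT10} answered the question for noise that is fractional in time with index $H>1/2$, and found that the two equations then require different conditions.

Balan \cite{B11} (see also \cite{B12}) placed the problem in the setting of {\em harmonizable} noise, whose covariance is described by a symmetric tempered measure $\Pi(d\tau,d\xi)$ on $\bR^{d+1}$. She reduced existence to the finiteness of an integral involving the fundamental solution, and made this condition explicit for the heat and wave equations when $\Pi=\nu\times\mu$. For $L=\partial_t^2+(-\Delta)^{\beta/2}$ and $\Psi(\xi)=|\xi|^\beta$, Theorem 6.2 of \cite{B11} gives the criterion
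\begin{equation}\label{old}
\int_{\bR^d}\frac{1}{\sqrt{1+\Psi(\xi)}}\int_{\bR}\frac{\nu(d\tau)}{\tau^2+1+\Psi(\xi)}\,\mu(d\xi)<\infty .
\end{equation}
It assumes that $\nu$ has a density which is monotone on $(0,\infty)$, satisfies a doubling condition, and obeys one of two integral inequalities.

The later criteria known to us also concern product covariances, with a temporal part of power type. Hu, Liu and Tindel \cite{HLT} treated the heat equation (their noise need not be stationary in time), and Liu, Hu and Wang \cite{LHW} treated the wave equation with fractional noise. Time-fractional equations with fractional noise were studied by Chen, Lee and Xia \cite{CLX} and by Alessa et al.\ \cite{AAMM}. General measures $\Pi$ appear in \cite{CAD}, but for stationary solutions rather than for the Cauchy problem.

We solve the problem for every $\Pi$ and every operator
\[
L=\partial_t^m+a_{m-1}(D)\partial_t^{m-1}+\dots+a_0(D),
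\]
where the $a_j(D)$ are Fourier multipliers in space. Let $\lambda_1(\xi),\dots,\lambda_m(\xi)$ be the characteristic roots, and put $\lambda_0=i\tau$. We prove that a random field solution exists if and only if
\begin{equation}\label{main}
\int_{\bR^{d+1}}\ \max_{0\le k\le m}\frac{e^{2t\,\re\lambda_k}}{\prod_{j=0}^m(1+|\lambda_j-\lambda_k|)^2}\ \Pi(d\tau,d\xi)<\infty\qquad\mbox{for all }t>0.
\end{equation}
The roots may coincide, and no condition is placed on their real parts. A similar criterion holds for systems with vector-valued noise. For the wave equation, (\ref{main}) becomes
\begin{equation}\label{wave}
\int_{\bR^{d+1}}\frac{\Pi(d\tau,d\xi)}{[1+\Psi(\xi)]\,[1+(|\tau|-\sqrt{\Psi(\xi)})^2]}<\infty .
\end{equation}
This weight peaks at the resonant frequencies $|\tau|=\sqrt{\Psi(\xi)}$, which (\ref{old}) does not single out. We show that neither of (\ref{old}) and (\ref{wave}) implies the other, and we characterize the measures $\nu$ for which they agree.

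The method of \cite{B11} is to bound the variance from both sides at each fixed time. For general noise the lower bound is false, so we prove it after averaging in time. This locates the set of times at which the solution exists, up to an exceptional set. The exceptional set has Lebesgue measure zero but can have Hausdorff dimension one. We also show that the dependence on $t$ in (\ref{main}) cannot be removed.

Several classical ideas enter the proof. Grouping nearby frequencies is standard in the theory of Ingham-type inequalities \cite{AI,BKL}. Averaging over a set on which the variance is bounded is the argument of the Denjoy--Lusin theorem \cite{Z}. The products in (\ref{main}) are one-variable versions of H\"ormander's function $\widetilde P$ \cite{Hor}. Our lower bound is related to the Tur\'an--Nazarov inequality \cite{N}, but that inequality loses a factor exponential in $\max_k|\re\lambda_k|$, which we cannot afford. We argue by compactness instead, so our constants are not explicit.

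Section \ref{background} recalls the framework and reduces the problem to two deterministic estimates. Section \ref{general} proves them for equations of arbitrary order and for systems. Sections \ref{parabolic}, \ref{hyperbolic} and \ref{fractional} deal with parabolic, hyperbolic and time-fractional equations. An elementary computation is left to the appendix.

Throughout, $\cF\varphi(\xi)=\int e^{-i\xi\cdot x}\varphi(x)dx$, and $a(D)$ is the multiplier with symbol $a(\xi)$. All symbols are Borel functions. We write $f\asymp g$ if $f/g$ lies between two positive constants. Matrices carry the Hilbert--Schmidt norm $|\cdot|$, and $K$ always denotes a compact interval in $(0,\infty)$.

\section{Background}\label{background}

Let $\Pi$ be a symmetric tempered measure on $\bR^{d+1}$, and let $\cM$ be a complex random measure with orthogonal increments and control measure $\Pi$. The noise is
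\[
X(\varphi)=\int_{\bR^{d+1}}\cF\varphi(-\tau,-\xi)\,\cM(d\tau,d\xi),\qquad\varphi\in C_c^\infty(\bR^{d+1}),
\]
so that $E|X(\varphi)|^2=\int|\cF\varphi|^2d\Pi$. Up to the normalization of the random measure, this is the harmonizable noise of \cite{B11}. It need not be Gaussian. The Fourier transform identifies its space of integrands $\cH$ with $L^2_{\bC}(\Pi)$.

Initial conditions only add a deterministic term, so we take them to be zero. Let $G$ be the fundamental solution and $H_\xi(t)=\cF G(t,\cdot)(\xi)$. In all our equations $H_\xi(t)$ is jointly measurable and locally integrable in $t\ge0$. Put
\begin{equation}\label{defF}
F_t(\tau,\xi)=\int_0^te^{i\tau(t-s)}H_\xi(s)ds,\qquad I_t=\int_{\bR^{d+1}}|F_t|^2d\Pi .
\end{equation}
By Theorem 4.2 of \cite{B11}, the stochastic convolution of $G$ with $X$ is defined at $(t,x)$ exactly when $I_t<\infty$, and it then equals
\[
u(t,x)=\int_{\bR^{d+1}}e^{i\xi\cdot x}F_t(\tau,\xi)\,\cM(d\tau,d\xi).
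\]
We take this as the definition of $u$, which makes sense with no growth condition on $H_\xi$. The equation {\em has a random field solution} if $I_t<\infty$ for all $t>0$. Note that $t\mapsto F_t$ is continuous, and that its Laplace transform is that of $H_\xi$ divided by $z-i\tau$.

A finite positive measure $\sigma$ on $\bR$ is a {\em Rajchman measure} if $\cF\sigma$ vanishes at infinity. Lebesgue measure on $K$ is an example. A Rajchman measure has no atoms, by Wiener's theorem. Also, $\cF(\psi\sigma)$ vanishes at infinity for each $\psi\in L^1(\sigma)$, because trigonometric polynomials are dense in $L^1(\sigma)$. We call a Borel set {\em negligible} if it is null for every Rajchman measure. Such a set has Lebesgue measure zero.

\begin{definition}\label{sharp}
{\rm A non-negative Borel function $W_t(\tau,\xi)$ is a {\em sharp weight} for the equation if the following hold.

(W1) For each $(\tau,\xi)$, the function $t\mapsto W_t(\tau,\xi)$ is convex on $(0,\infty)$, and is either positive or identically zero.

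(W2) For each $K$ there is $C_K<\infty$ such that $|F_t(\tau,\xi)|^2\le C_KW_t(\tau,\xi)$ for all $t\in K$ and all $(\tau,\xi)$.

(W3) For each $K$ and each non-zero Rajchman measure $\sigma$ on $K$, there is $c_\sigma>0$ such that
\[
\int_K\frac{|F_t(\tau,\xi)|^2}{W_t(\tau,\xi)}\,\sigma(dt)\ge c_\sigma
\]
for all $(\tau,\xi)$ at which $W$ is positive.}
\end{definition}

These conditions do not involve $\Pi$. The next result shows that one sharp weight settles the existence problem for all noises at once.

\begin{theorem}\label{reduction}
Let $W$ be a sharp weight, and set
\[
T=\{t>0;\ I_t<\infty\},\qquad J=\Big\{t>0;\ \int W_t\,d\Pi<\infty\Big\}.
\]
Then $J$ is an interval (possibly empty), $J\subset T$, and $T\setminus J$ is negligible. The field $u$ is $L^2(\Omega)$-continuous on $J\times\bR^d$. In particular:

(i) a random field solution exists if and only if $\int W_t\,d\Pi<\infty$ for all $t>0$;

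(ii) if $W$ does not depend on $t$, then $T=(0,\infty)$ when $\int Wd\Pi<\infty$, and $T$ is negligible otherwise.
\end{theorem}

\noindent{\bf Proof:} By convexity, $W_t\le W_a+W_b$ for $a\le t\le b$. Hence $J$ is an interval. Together with (W2), this gives $J\subset T$, and it gives the continuity of $u$ by dominated convergence.

By Fatou's lemma $t\mapsto I_t$ is lower semicontinuous, so $T$ is Borel. Suppose that $\sigma(T\setminus J)>0$ for some Rajchman measure $\sigma$. Then there is a compact set $E\subset T\setminus J$ with $\sigma(E)>0$ on which $I_t$ is bounded. Since $\sigma$ has no atoms, we can choose $t_0$ in the support of $\sigma|_E$ which is neither its smallest nor its largest point. Then $t_0\in E$, and the restrictions $\sigma_-$ and $\sigma_+$ of $\sigma$ to $E\cap(0,t_0)$ and $E\cap(t_0,\infty)$ are non-zero Rajchman measures.

Fix $(\tau,\xi)$. By convexity, the inequality $W_t\ge W_{t_0}$ holds for all $t\le t_0$ or for all $t\ge t_0$. Applying (W3) on the corresponding side gives
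\[
\int_E|F_t(\tau,\xi)|^2\sigma(dt)\ge\min(c_{\sigma_-},c_{\sigma_+})\,W_{t_0}(\tau,\xi).
\]
After integration with respect to $\Pi$, the left side becomes $\int_EI_t\,\sigma(dt)<\infty$. Thus $t_0\in J$, a contradiction.

Statement (ii) is now immediate. Statement (i) follows because an interval of full Lebesgue measure in $(0,\infty)$ equals $(0,\infty)$. $\Box$

\section{Equations of arbitrary order}\label{general}

Let $P(z,\xi)=z^m+\sum_{j<m}a_j(\xi)z^j$, where $m\ge1$ and the $a_j$ are complex-valued. We study
\begin{equation}\label{eq-gen}
P(\partial_t,D)u(t,x)=\dot X(t,x),\qquad t>0,\ x\in\bR^d .
\end{equation}
Here $H_\xi$ is the function with Laplace transform $1/P(z,\xi)$. Let $\lambda_1,\dots,\lambda_m$ be the roots of $P(\cdot,\xi)$, repeated according to multiplicity, and let $\lambda_0=i\tau$.

\begin{theorem}\label{th-main}
The function
\begin{equation}\label{defW}
W_t(\tau,\xi)=\max_{0\le k\le m}\ e^{2t\,\re\lambda_k}\prod_{j=0}^m(1+|\lambda_j-\lambda_k|)^{-2}
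\end{equation}
is a sharp weight for (\ref{eq-gen}), with constants that depend only on $m$, $K$ and $\sigma$. Consequently, for every $\Pi$, equation (\ref{eq-gen}) has a random field solution if and only if (\ref{main}) holds.
\end{theorem}

\begin{remark}\label{rem-t}
{\rm Suppose that $\re\lambda_j(\xi)\le\omega$ for some $\omega\ge0$ (Petrovskii's condition). Then $e^{-2\omega t}W_t$ is non-increasing in $t$, so $J$ is empty or a half-line. If in addition $m=1$, or the real parts are also bounded below, then $W_t\asymp W_0$ for $t\in K$, and $W_0$ is a sharp weight independent of $t$.}
\end{remark}

\begin{example}
{\rm Petrovskii's condition alone does not remove the dependence on $t$. Take $d=2$ and $L=(\partial_t-\partial_{x_1}^2+\partial_{x_2})^2$, so that $\lambda_1=\lambda_2=-\xi_1^2-i\xi_2$. Let $\Pi=\delta_0\times\mu$, where $\mu$ has mass $e^{3n}$ at each of the points $\pm(\sqrt n,e^n)$, $n\ge1$. This measure is tempered. At these points $W_t\asymp e^{-4n}+e^{-2n-2tn}$, so $J=(1/2,\infty)$. The solution is therefore a random field at every time $t>1/2$, and at almost no earlier time.}
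\end{example}

To state the result for systems, we need a more general weight. Let $V$ be a finite-dimensional complex Hilbert space, $\lambda=(\lambda_0,\dots,\lambda_m)\in\bC^{m+1}$, and $N$ a polynomial with coefficients in $V$. Put
\[
S_k=\{j;\ |\lambda_j-\lambda_k|\le1\}.
\]
Let $R_k$ be the remainder of $N(z)$ on division by $\prod_{j\in S_k}(z-\lambda_j)$, and define
\begin{equation}\label{defw}
\rho_k=\sum_{l\ge0}|R_k^{(l)}(\lambda_k)|,\qquad
w(t;\lambda,N)=\max_{0\le k\le m}\frac{\rho_k\,e^{t\,\re\lambda_k}}{\prod_{j=0}^m(1+|\lambda_j-\lambda_k|)} .
\end{equation}
When $N=1$, all the $\rho_k$ equal 1.

Now let $A(\xi)$ be an $m\times m$ matrix symbol, and consider
\begin{equation}\label{eq-sys}
\partial_tu=A(D)u+\dot Y,\qquad\dot Y(t,x)=\int e^{i(\tau t+\xi\cdot x)}\,\Sigma(\tau,\xi)\,\cM(d\tau,d\xi).
\end{equation}
Here $\Sigma$ is a Borel matrix function, and $\cM$ is a vector of mutually orthogonal random measures with control measure $\Pi$. Every matrix-valued covariance measure arises in this way: take $\Pi$ to be its trace and $\Sigma$ the square root of its density. For a matrix symbol $B(\xi)$, which may for instance select one component, the field $B(D)u$ is defined as in Section \ref{background}, with $H_\xi(s)$ in (\ref{defF}) replaced by $B(\xi)e^{sA(\xi)}\Sigma(\tau,\xi)$.

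\begin{theorem}\label{th-sys}
Let $\lambda_0=i\tau$, let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $A(\xi)$, and let $N(z)=B(\xi)\,{\rm adj}(z-A(\xi))\,\Sigma(\tau,\xi)$. Then $W_t=w(t;\lambda,N)^2$ is a sharp weight for $B(D)u$. Consequently, $B(D)u$ is a random field if and only if $\int W_t\,d\Pi<\infty$ for all $t>0$.
\end{theorem}

Both theorems rest on two lemmas. The first says that terms with widely separated complex frequencies cannot cancel on average, whatever their real parts.

\begin{lemma}\label{compact}
Let $\cA$ be a family of pairs $(f,w)$ of continuous functions $f:K\to V$ and $w:K\to(0,\infty)$. Suppose that every sequence in $\cA$ has a subsequence $(f_n,w_n)$ of the following form. There are finitely many sequences $A_{l,n}\in\bC\setminus\{0\}$ and $z_{l,n}\in\bC$, and real-analytic functions $\phi_l:(0,\infty)\to V$, none identically zero, such that:

(a) $|z_{l,n}-z_{l',n}|\to\infty$ for $l\ne l'$;

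(b) $f_n(t)=\sum_lA_{l,n}e^{tz_{l,n}}[\phi_l(t)+o(1)]$, with each $o(1)$ uniform on $K$;

(c) $w_n(t)\asymp M_n(t):=\max_l|A_{l,n}e^{tz_{l,n}}|$, uniformly in $n$ and $t\in K$.

\noindent (The constants in (c) may depend on the subsequence.) Then, for every non-zero Rajchman measure $\sigma$ on $K$,
\[
\sup_{\cA}\ \sup_K\frac{|f|}{w}<\infty\qquad\mbox{and}\qquad\inf_{\cA}\int_K\frac{|f|^2}{w^2}\,d\sigma>0 .
\]
\end{lemma}

\noindent{\bf Proof:} If either conclusion fails, it fails along a sequence, which we may assume satisfies (a)--(c). Put $\theta_{l,n}(t)=|A_{l,n}e^{tz_{l,n}}|/M_n(t)$. Then $0<\theta_{l,n}\le1$, $\max_l\theta_{l,n}=1$, and
\begin{equation}\label{normal}
\frac{f_n(t)}{M_n(t)}=\sum_l\frac{A_{l,n}}{|A_{l,n}|}\,\theta_{l,n}(t)\,e^{it\,\im z_{l,n}}\phi_l(t)+o(1)
\end{equation}
uniformly on $K$. The right side is bounded, which proves the first conclusion.

For the second, we expand the squared norm of the sum in (\ref{normal}) and integrate against $\sigma$. The diagonal terms add up to at least $\int_K\min_l|\phi_l|^2d\sigma$. This number is positive, since each $\phi_l$ has finitely many zeros in $K$ and $\sigma$ has no atoms. It remains to show that the other terms tend to zero along a subsequence.

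Fix $l\ne l'$. Write $z_{l,n}-z_{l',n}=x_n+iy_n$, $g_n=\theta_{l,n}\theta_{l',n}$ and $\psi=\langle\phi_l,\phi_{l'}\rangle$. The corresponding term has the same modulus as
\[
Q_n=\int_Kg_n(t)\psi(t)e^{ity_n}\sigma(dt).
\]
Since $\log M_n$ is convex, $\log g_n$ is concave. So $g_n$ is unimodal with values in $(0,1]$, and its total variation is at most 2. By Helly's selection theorem we may assume that $g_n\to g$ pointwise, and hence in $L^1(\sigma)$. Thus
\[
Q_n=\cF(g\psi\sigma)(-y_n)+o(1).
\]
By (a), we may also assume that $|y_n|\to\infty$ or $|x_n|\to\infty$. In the first case $Q_n\to0$ because $\sigma$ is a Rajchman measure. In the second case we use
\[
g_n(t)\le\min\Big(\frac{\theta_{l,n}(t)}{\theta_{l',n}(t)},\frac{\theta_{l',n}(t)}{\theta_{l,n}(t)}\Big)=e^{-|x_nt+b_n|},\qquad b_n=\log\frac{|A_{l,n}|}{|A_{l',n}|}.
\]
It gives $g_n(s)g_n(t)\le e^{-|x_n||t-s|}\to0$ for $s\ne t$. So $g$ is non-zero at one point at most, and again $Q_n\to0$. $\Box$

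\begin{lemma}\label{rational}
Let $q(z)=\prod_{j=0}^m(z-\lambda_j)$, let $f(t)$ be the sum of the residues of $e^{tz}N(z)/q(z)$, and let $w(t)=w(t;\lambda,N)$. If $q$ divides $N$, then $f$ and $w$ vanish identically. Otherwise $w>0$, and for every non-zero Rajchman measure $\sigma$ on $K$,
\[
|f|\le Cw\ \mbox{ on }K,\qquad\int_K\frac{|f|^2}{w^2}\,d\sigma\ge c,
\]
where $C,c>0$ depend only on $m$, $\dim V$, $K$ and $\sigma$.
\end{lemma}

\noindent{\bf Proof:} The set $S_k$ contains every $j$ with $\lambda_j=\lambda_k$. So all the $R_k$ vanish if and only if $q$ divides $N$, and in that case $f=0$. We apply Lemma \ref{compact} to the family of all pairs $(f,w)$ for which $q$ does not divide $N$. Take a sequence of data $(\lambda,N)$, omitting the index $n$ from $\lambda$ and $N$.

{\em (i) Grouping the roots.} Along a subsequence, the sets $S_k$ do not depend on $n$, and each difference $\lambda_j-\lambda_k$ either converges or tends to infinity in modulus. Convergence of the difference is an equivalence relation on $\{0,\dots,m\}$. If $k$ lies in a class $C$, then $S_k\subset C$.

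Fix a class $C$, and let $z_n=\lambda_k$ for the smallest $k\in C$. For $j\in C$ put $\ell_j=\lim_n(\lambda_j-z_n)$, and define
\[
p_n(\zeta)=\prod_{j\in C}(z_n+\zeta-\lambda_j),\qquad p(\zeta)=\prod_{j\in C}(\zeta-\ell_j),\qquad D_n=\prod_{j\notin C}(z_n-\lambda_j).
\]
Let $r_n(\zeta)$ be the remainder of $N(z_n+\zeta)$ on division by $p_n$, and fix a norm $\|\cdot\|$ on polynomials of degree at most $m$. Along a further subsequence, either $r_n=0$ for all $n$, or $r_n/\|r_n\|\to r\ne0$ with $\deg r<\deg p$. A class of the first kind contributes nothing to $f$ or to $w$, and we discard it. At least one class remains.

{\em (ii) The contribution of $C$ to $f$.} Fix $\varrho>\max_{j\in C}|\ell_j|$. For large $n$, the residues at the points $\lambda_j$, $j\in C$, add up to
\[
\frac{e^{tz_n}}{2\pi i}\oint_{|\zeta|=\varrho}\frac{e^{t\zeta}\,r_n(\zeta)\,d\zeta}{p_n(\zeta)\prod_{j\notin C}(z_n+\zeta-\lambda_j)}=\frac{\|r_n\|}{D_n}\,e^{tz_n}[\phi(t)+o(1)]
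\]
uniformly on $K$, where
\[
\phi(t)=\frac1{2\pi i}\oint_{|\zeta|=\varrho}e^{t\zeta}\,\frac{r(\zeta)}{p(\zeta)}\,d\zeta .
\]
The function $\phi$ is entire. It is not identically zero, since its Laplace transform is $r/p$. Summing over the classes gives (b), with amplitudes $\|r_n\|/D_n$. Condition (a) holds by the definition of the classes.

{\em (iii) The contribution of $C$ to $w$.} For $k\in C$, $t\in K$ and large $n$,
\[
e^{t\,\re\lambda_k}\asymp|e^{tz_n}|,\qquad\prod_{j=0}^m(1+|\lambda_j-\lambda_k|)\asymp|D_n| .
\]
So (c) will follow once we show that $\max_{k\in C}\rho_k\asymp\|r_n\|$.

The polynomial $\prod_{j\in S_k}(z_n+\zeta-\lambda_j)$ divides $p_n$. Hence $R_k(z_n+\zeta)$ is the remainder of $r_n$ on division by it. Division by a monic polynomial of fixed degree is continuous in the coefficients. Therefore
\[
\frac{\rho_k}{\|r_n\|}\longrightarrow\sum_{l\ge0}|r_k^{(l)}(\ell_k)|,
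\]
where $r_k$ denotes the remainder of $r$ on division by $\prod_{j\in S_k}(\zeta-\ell_j)$. If $\ell_j=\ell_k$, then $j\in S_k$. So if every $r_k$ were zero, $p$ would divide $r$. This is impossible, since $r\ne0$ and $\deg r<\deg p$. Hence one of the limits is positive, and (c) follows. $\Box$

\medskip
\noindent{\bf Proof of Theorems \ref{th-main} and \ref{th-sys}:} In both cases the Laplace transform of $t\mapsto F_t(\tau,\xi)$ is $N(z)/q(z)$, with $N=1$ for Theorem \ref{th-main}. Since $\deg N<\deg q$, the function $F_t$ is the sum of residues in Lemma \ref{rational}. This gives (W2) and (W3). The weight is a maximum of non-negative multiples of exponentials in $t$, which gives (W1). It is Borel, because the roots can be enumerated in a Borel way, for instance lexicographically. Theorem \ref{reduction} completes the proof. $\Box$

\section{A parabolic equation}\label{parabolic}

Let $\Psi$ be a complex symbol with $\re\Psi\ge0$, such as the characteristic exponent of an arbitrary L\'evy process. The equation is
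\begin{equation}\label{eq-par}
\partial_tu+\Psi(D)u=\dot X .
\end{equation}

\begin{corollary}\label{cor-par}
The function $W=[(1+\re\Psi(\xi))^2+(\tau+\im\Psi(\xi))^2]^{-1}$ is a sharp weight for (\ref{eq-par}). Hence a random field solution exists if and only if $\int Wd\Pi<\infty$.
\end{corollary}

\noindent{\bf Proof:} Here $m=1$ and $\lambda_1=-\Psi(\xi)$, so (\ref{defW}) equals $(1+|i\tau+\Psi(\xi)|)^{-2}$, which is comparable to $W$. $\Box$

\begin{remark}
{\rm For real $\Psi$ and $\Pi=\nu\times\mu$, this is the criterion of Theorem 5.1 of \cite{B11}. The fixed-time lower bound stated in that theorem needs an extra assumption on the support of $\nu$. Indeed, $F_1(\pm2\pi,\xi)=0$ when $\Psi(\xi)=0$, so the bound fails for $\nu=\delta_{2\pi}+\delta_{-2\pi}$. Corollary \ref{cor-par} shows that the criterion itself holds for every $\nu$.}
\end{remark}

\section{A hyperbolic equation}\label{hyperbolic}

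Let $\Psi$ be any non-negative symbol. The equation is now
\begin{equation}\label{eq-hyp}
\partial_t^2u+\Psi(D)u=\dot X .
\end{equation}

\begin{theorem}\label{th-hyp}
The integrand of (\ref{wave}) is a sharp weight for (\ref{eq-hyp}). Hence, for every $\Pi$, the following are equivalent:

(i) equation (\ref{eq-hyp}) has a random field solution;

(ii) $I_t<\infty$ for all $t$ in some set of positive Lebesgue measure;

(iii) condition (\ref{wave}) holds.
\end{theorem}

\noindent{\bf Proof:} Put $a=\sqrt{\Psi(\xi)}$. The points $\lambda_k$ are $i\tau$, $ia$ and $-ia$, and they all have real part zero. The three products $\prod_j(1+|\lambda_j-\lambda_k|)$ are
\[
(1+|\tau-a|)(1+|\tau+a|)\qquad\mbox{and}\qquad(1+2a)(1+|\tau\mp a|).
\]
The first equals $(1+|\tau|+a)(1+||\tau|-a|)$. So the smallest of the three is comparable to $(1+a)(1+||\tau|-a|)$. Now apply Theorems \ref{th-main} and \ref{reduction}. $\Box$

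\medskip
We next compare this with (\ref{old}). Let $\Psi(\xi)=|\xi|^\beta$ with $\beta>0$, and let $\Pi=\nu\times\mu$, where $\nu\ne0$ is symmetric and $\int(1+\tau^2)^{-1}\nu(d\tau)<\infty$. For $a\ge0$ and $b=\sqrt{1+a^2}$, define
\begin{equation}\label{defUV}
U(a)=\int_\bR\frac{\nu(d\tau)}{1+(|\tau|-a)^2},\qquad U_*(a)=\int_\bR\frac{b\,\nu(d\tau)}{\tau^2+b^2}.
\end{equation}
Conditions (\ref{wave}) and (\ref{old}) then read, respectively,
\[
\int_{\bR^d}\frac{U(\sqrt\Psi)}{1+\Psi}\,d\mu<\infty\qquad\mbox{and}\qquad\int_{\bR^d}\frac{U_*(\sqrt\Psi)}{1+\Psi}\,d\mu<\infty .
\]

\begin{proposition}
Fix $\nu$. Condition (\ref{old}) characterizes the existence of a random field solution for all symmetric tempered $\mu$ if and only if $U\asymp U_*$ on $[0,\infty)$.
\end{proposition}

\noindent{\bf Proof:} Sufficiency follows from Theorem \ref{th-hyp}. For necessity, note that $U$ and $U_*$ are continuous and bounded below by a positive multiple of $b^{-2}$. If $U/U_*$ is unbounded, choose $a_n\to\infty$ with $U(a_n)\ge2^nU_*(a_n)$. Let $\mu$ spread the mass $2^{-n}(1+a_n^2)/U_*(a_n)$ uniformly over the sphere $\{\Psi=a_n^2\}$, for each $n$. Then (\ref{old}) holds, which implies that $\mu$ is tempered, while (\ref{wave}) fails. If $U_*/U$ is unbounded, exchange the roles of $U$ and $U_*$. $\Box$

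\begin{example}
{\rm {\em Condition (\ref{old}) is not necessary.} Let $\nu(d\tau)=(1+\tau^2)^{-\gamma/2}d\tau$ with $\gamma>-1$. By Lemma \ref{app}, a random field solution exists if and only if
\[
\int_{\bR^d}(1+\Psi(\xi))^{-1-\min(\gamma,2)/2}\,\mu(d\xi)<\infty .
\]
The range $\gamma<1$ was obtained in \cite{B11}. For $\gamma>1$, condition (\ref{old}) has the exponent $-3/2$ instead. In particular, take $\beta=\gamma=2$ and $\mu(d\xi)=d\xi$, so that the noise is of Ornstein--Uhlenbeck type in time and white in space. The solution exists exactly for $d\le3$, whereas (\ref{old}) requires $d\le2$.}
\end{example}

\begin{example}
{\rm {\em Condition (\ref{old}) is not sufficient.} Let $\beta=2$ and
\[
\nu=\sum_{n\ge1}2^n(\delta_{2^n}+\delta_{-2^n}),
\]
and let $\mu$ spread the mass $2^n$ uniformly over $\{|\xi|=2^n\}$ for each $n\ge1$. Splitting the sum defining $U_*$ at $2^n=b$ shows that $U_*$ is bounded, so (\ref{old}) holds. But $U(2^n)\ge2^n$, so (\ref{wave}) fails.}
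\end{example}

\begin{example}
{\rm {\em A noise that is not of product form.} Let $d=3$, $\beta=2$ and $\dot X(t,x)=Y(x-vt)$, where $Y$ is a spatial white noise and $v\in\bR^3$. Then $\Pi$ is a multiple of the image of Lebesgue measure under $\xi\mapsto(-v\cdot\xi,\xi)$. In spherical coordinates, (\ref{wave}) becomes
\[
\int_0^\infty\frac{r^2}{1+r^2}\int_0^1\frac{ds}{1+r^2(|v|s-1)^2}\,dr<\infty .
\]
For large $r$, the inner integral is $O(r^{-2})$ if $|v|<1$, and is at least $1/(2r|v|)$ if $|v|\ge1$. So a random field solution exists if and only if the noise travels more slowly than the waves.}
\end{example}

\begin{example}
{\rm {\em The exceptional set can have dimension one.} Let $\beta=2$ and $\nu=\delta_0$. Let $\mu$ spread the mass $a_n^4$ uniformly over the sphere of radius $a_n=2\pi\,2^{n^2}$, for each $n\ge1$. Then (\ref{wave}) fails. Since $F_t(0,\xi)=(1-\cos(t|\xi|))/|\xi|^2$, we have
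\[
I_t=\sum_{n\ge1}[1-\cos(2\pi\,2^{n^2}t)]^2 .
\]
Let $E$ be the set of $t\in(0,1)$ whose binary digits vanish at the positions $n^2+1,\dots,n^2+\lceil\log_2n\rceil$, for every $n$. For $t\in E$ the fractional part of $2^{n^2}t$ is at most $1/n$, so $I_t<\infty$.

The prescribed positions have density zero. Choosing the other digits independently and uniformly gives a probability measure on $E$ for which dyadic intervals of length $2^{-k}$ have mass at most $2^{-k+o(k)}$. By the mass distribution principle, $E$ has Hausdorff dimension 1. Thus ``positive Lebesgue measure'' in Theorem \ref{th-hyp}(ii) cannot be weakened to ``Hausdorff dimension one''. In particular, no fixed-time lower bound can replace (W3).}
\end{example}

\section{A time-fractional equation}\label{fractional}

Let $0<\alpha\le2$, $\kappa\ge0$ and $\Psi\ge0$. We consider
\begin{equation}\label{eq-frac}
\partial_t^\alpha u+\Psi(D)u={\rm I}^\kappa\dot X,
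\end{equation}
where $\partial_t^\alpha$ is the Caputo derivative and ${\rm I}^\kappa$ is the Riemann--Liouville integral in time. The kernel is $H_\xi(t)=t^{\alpha+\kappa-1}E_{\alpha,\alpha+\kappa}(-\Psi(\xi)t^\alpha)$, where $E_{\alpha,\alpha+\kappa}$ is the Mittag-Leffler function. Its Laplace transform is
\[
h(z)=\frac{z^{-\kappa}}{z^\alpha+\Psi(\xi)},
\]
with principal branches.

\begin{theorem}\label{th-frac}
If $\alpha<2$, a sharp weight for (\ref{eq-frac}) is
\begin{equation}\label{W1}
W=\frac1{(1+\tau^2)^\kappa(1+|\tau|^\alpha+\Psi)^2}+\frac1{(1+\tau^2)(1+\Psi)^{p}},
\end{equation}
where $p=2$ if $\kappa>0$ and $p=4$ if $\kappa=0$. If $\alpha=2$, a sharp weight is
\begin{equation}\label{W2}
\begin{split}
W={}&\frac1{(1+\tau^2)(1+\Psi)^2}\\
&+\frac1{1+(|\tau|-\sqrt\Psi)^2}\left[\frac1{(1+\Psi)^{1+\kappa}}+\frac1{(1+\tau^2)^\kappa(1+\tau^2+\Psi)}\right].
\end{split}
\end{equation}
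In both cases, and for every $\Pi$, a random field solution exists if and only if $\int Wd\Pi<\infty$.
\end{theorem}

\noindent{\bf Proof:} If $\kappa=0$ and $\alpha\in\{1,2\}$, then $W$ is comparable to the weight of Corollary \ref{cor-par} or Theorem \ref{th-hyp}. We exclude these two cases. In the others, we verify the hypothesis of Lemma \ref{compact} for the pairs $(F_\cdot,\sqrt W)$, indexed by $\tau\in\bR$ and $s=\Psi(\xi)\ge0$.

Fix $\theta\in(\pi/2,\pi)$, with $\alpha\theta<\pi$ if $\alpha<2$. For $r\ge1$, let $\Lambda_r$ be the boundary of $\Omega_r=\{|z|\ge r,\ |\arg z|\le\theta\}$, oriented from $\infty e^{-i\theta}$ to $\infty e^{i\theta}$. Put
\[
\cI_r[g](t)=\frac1{2\pi i}\int_{\Lambda_r}e^{tz}g(z)dz .
\]
We use three standard facts.
\begin{itemize}
\item If $g$ is holomorphic near $\Omega_r$ and is $O(|z|^{-\varepsilon})$ there for some $\varepsilon>0$, then $\cI_r[g]$ is real-analytic on $(0,\infty)$ and has Laplace transform $g$, by Fubini's theorem and Cauchy's formula. In particular, it is not identically zero unless $g$ is.
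\item If $g_n\to g$ pointwise on $\Lambda_r$ with a common polynomial bound, then $\cI_r[g_n]\to\cI_r[g]$ uniformly on $K$, by dominated convergence.
\item Hankel's formula: $\cI_r[z^c](t)=t^{-c-1}/\Gamma(-c)$.
\end{itemize}
By the first fact and the residue theorem, if no pole lies on $\Lambda_r$, then
\begin{equation}\label{hankel}
F_t=\cI_r\Big[\frac{h(z)}{z-i\tau}\Big](t)+\sum_{\mbox{\scriptsize poles in }\Omega_r}{\rm Res}\ \frac{e^{tz}h(z)}{z-i\tau}.
\end{equation}
Take a sequence $(\tau_n,s_n)$, and let $h_n$, $F^{(n)}$ and $W^{(n)}$ be the corresponding functions. We may assume that each of $\tau_n$ and $s_n$ converges or tends to infinity in modulus.

{\em (i) Assume $\alpha<2$ and $\tau_n\to\tau$.} Since $\alpha\theta<\pi$, we have $|z^\alpha+s|\asymp|z|^\alpha+s$ on $\Omega_1$, uniformly in $s\ge0$. Take $r=|\tau|+1$, so that there are no poles in $\Omega_r$ for large $n$. The functions $(1+s_n)h_n$ are uniformly bounded on $\Omega_r$. They converge to $k(z)=(1+s)z^{-\kappa}/(z^\alpha+s)$ if $s_n\to s$, and to $k(z)=z^{-\kappa}$ if $s_n\to\infty$. Hence
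\[
(1+s_n)F^{(n)}\longrightarrow\cI_r\Big[\frac{k(z)}{z-i\tau}\Big]\not\equiv0 .
\]
As $W^{(n)}\asymp(1+s_n)^{-2}$, conditions (a)--(c) hold with a single term, of frequency 0.

{\em (ii) Assume $\alpha<2$ and $|\tau_n|\to\infty$.} Take $r=1$ in (\ref{hankel}). Then
\[
F^{(n)}_t=h_n(i\tau_n)e^{i\tau_nt}+Z_n(t),\qquad Z_n=\cI_1\Big[\frac{h_n(z)}{z-i\tau_n}\Big],
\]
and $|h_n(i\tau_n)|^2$ is comparable to the first term of (\ref{W1}). On $\Lambda_1$ we have $-i\tau_n/(z-i\tau_n)\to1$ boundedly. There are three cases.

If $s_n\to s$, then $-i\tau_nZ_n\to\cI_1[z^{-\kappa}/(z^\alpha+s)]\not\equiv0$.

If $s_n\to\infty$ and $\kappa>0$, then $-i\tau_ns_nZ_n\to t^{\kappa-1}/\Gamma(\kappa)$.

If $s_n\to\infty$ and $\kappa=0$, write
\[
h_n(z)=\frac1{s_n}-\frac{z^\alpha}{s_n(z^\alpha+s_n)} .
\]
The constant $1/s_n$ contributes nothing to $Z_n$, because $1/(z-i\tau_n)$ is holomorphic to the left of $\Lambda_1$. Hence $i\tau_ns_n^2Z_n\to t^{-\alpha-1}/\Gamma(-\alpha)$, which is non-zero since $\alpha\ne1$.

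In each case $Z_n=A_n[\phi+o(1)]$, where $|A_n|^2$ is comparable to the second term of (\ref{W1}). So (a)--(c) hold with the two frequencies $i\tau_n$ and $0$.

{\em (iii) Assume $\alpha=2$ and $\kappa>0$.} Let $\lambda_0=i\tau_n$ and $\lambda_{1,2}=\pm i\sqrt{s_n}$, so that $h_n(z)/(z-i\tau_n)=z^{-\kappa}/q(z)$. Computing the products as in the proof of Theorem \ref{th-hyp}, we get
\begin{equation}\label{W2bis}
\sqrt{W^{(n)}}\asymp\prod_j\frac1{1+|\lambda_j|}+\max_k\frac{(1+|\lambda_k|)^{-\kappa}}{\prod_j(1+|\lambda_j-\lambda_k|)} .
\end{equation}
Group the indices into classes as in the proof of Lemma \ref{rational}. Let $C_0$ be the set of those $j$ for which $\lambda_j$ has a finite limit $\ell_j$; it is either a class or empty. Take $r=1+\sum_{j\in C_0}|\ell_j|$ in (\ref{hankel}).

For $j\notin C_0$ we have $-\lambda_j/(z-\lambda_j)\to1$ boundedly on $\Lambda_r$, because $\lambda_j$ is purely imaginary. So the integral in (\ref{hankel}) equals
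\[
\prod_{j\notin C_0}(-\lambda_j)^{-1}\ \Big\{\cI_r\Big[z^{-\kappa}\prod_{j\in C_0}(z-\ell_j)^{-1}\Big]+o(1)\Big\}.
\]
The limit function is not identically zero, since $\kappa>0$. The amplitude is comparable to the first term of (\ref{W2bis}), and also to each term of the maximum with $k\in C_0$.

For any other class $C$, with base point $z_n$, we have $(z_n+\zeta)^{-\kappa}=z_n^{-\kappa}(1+o(1))$ uniformly for bounded $\zeta$. By step (ii) of the proof of Lemma \ref{rational} with $N=1$, the residues in this class add up to
\[
z_n^{-\kappa}D_n^{-1}e^{tz_n}[\phi(t)+o(1)],\qquad\phi\not\equiv0 .
\]
This amplitude is comparable to each term of the maximum in (\ref{W2bis}) with $k\in C$. The frequency $0$ and the base points of these classes satisfy (a). So (a)--(c) hold.

Lemma \ref{compact} now gives (W2) and (W3), and (W1) is trivial. $\Box$

\begin{corollary}\label{cor-frac}
Let $\Pi=|\tau|^{1-2H}d\tau\,\mu(d\xi)$, with $H\in(0,1)$ and $\mu\ne0$.

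(i) If $\alpha=2$, a random field solution exists if and only if
\[
\int_{\bR^d}(1+\Psi)^{-\min(2,\,\kappa+H+1/2)}\,d\mu<\infty .
\]

(ii) If $\alpha<2$, a random field solution exists if and only if $\alpha+\kappa+H>1$ and
\[
\int_{\bR^d}(1+\Psi)^{-2+2(1-\kappa-H)_+/\alpha}\,d\mu<\infty,
\]
where the integrand is multiplied by $\log(2+\Psi)$ when $\kappa+H=1$.
\end{corollary}

\noindent{\bf Proof:} For $R\ge1$, put $\Phi(R)=\int_0^R(1+\tau^2)^{-\kappa}\tau^{1-2H}d\tau$. Then $\Phi(R)\asymp R^{2(1-\kappa-H)_+}$, except that $\Phi(R)\asymp\log(1+R)$ when $\kappa+H=1$.

(i) Let $a=\sqrt\Psi$ and $b=\sqrt{1+\Psi}$. We integrate the three terms of (\ref{W2}) against $|\tau|^{1-2H}d\tau$. The first gives a constant times $b^{-4}$. By Lemma \ref{app}, the second gives a quantity comparable to $b^{-2\kappa-2H-1}$. On $\{|\tau|\ge a/2\}$, the third term is at most a constant times the second. On $\{|\tau|<a/2\}$, it contributes $O(b^{-4}\Phi(b))$, which is $O(b^{-4}+b^{-2\kappa-2H-1})$.

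(ii) The first term of (\ref{W1}) is integrable in $\tau$ if and only if $\alpha+\kappa+H>1$. In that case, splitting the integral at $|\tau|=R=(1+\Psi)^{1/\alpha}$ shows that it is comparable to $(1+\Psi)^{-2}\Phi(R)$. The second term contributes $O((1+\Psi)^{-2})$. $\Box$

\begin{remark}
{\rm For $\kappa=0$ and $\Psi=|\xi|^\beta$, part (ii) is the criterion of Theorem 1.11 of \cite{AAMM}. For $\Psi=|\xi|^\beta$, $\mu(d\xi)=|\xi|^{\ell-d}d\xi$ and $H\ge1/2$, the corollary gives the conditions of Theorem 1.1 of \cite{CLX}. When $\alpha=2$ and $0<\kappa\le1$, that theorem asserts only that the condition
\[
\ell<\beta\min(2,\,\kappa+H+1/2)
\]
is sufficient. Part (i) shows that it is also necessary, and that the equivalence holds for all $H\in(0,1)$.}
\end{remark}

\appendix

\section{An elementary estimate}

\begin{lemma}\label{app}
Let $U$ and $U_*$ be given by (\ref{defUV}), and let $b=\sqrt{1+a^2}$.

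(i) If $\nu(d\tau)=|\tau|^{-\gamma}d\tau$ with $\gamma\in(-1,1)$, then $U(a)\asymp b^{-\gamma}$.

(ii) If $\nu(d\tau)=(1+\tau^2)^{-\gamma/2}d\tau$ with $\gamma>-1$, then $U(a)\asymp b^{-\min(\gamma,2)}$. If moreover $\gamma>1$, then $U_*(a)\asymp b^{-1}$.
\end{lemma}

\noindent{\bf Proof:} The functions are positive and continuous, so we may assume $a\ge2$. We split the integral defining $U$ into three regions. The region $a/2\le|\tau|\le2a$ contributes an amount comparable to $a^{-\gamma}$. The region $|\tau|>2a$ contributes $O(a^{-1-\gamma})$. The region $|\tau|<a/2$ contributes an amount comparable to $a^{-2}\nu((-a/2,a/2))$. This is $O(a^{-\gamma})$ if $\gamma\le1$, and is comparable to $a^{-2}$ if $\gamma>1$. This proves both estimates for $U$.

If $\gamma>1$, then $\nu$ is finite, and $bU_*(a)\to\nu(\bR)$ as $a\to\infty$ by dominated convergence. $\Box$

\begin{thebibliography}{99}

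\bibitem{AAMM} Alessa, R., Alshehri, A., Majdoub, M. and Mliki, E. (2026). A sharp Dalang condition for time-space fractional SPDEs driven by fractional Gaussian noise. Preprint, arXiv:2612.09631.

\bibitem{AI} Avdonin, S. A. and Ivanov, S. A. (2002). Exponential Riesz bases of subspaces and divided differences. {\em St. Petersburg Math. J.} {\bf 13}, 339--351.

\bibitem{BKL} Baiocchi, C., Komornik, V. and Loreti, P. (2002). Ingham--Beurling type theorems with weakened gap conditions. {\em Acta Math. Hungar.} {\bf 97}, 55--95.

\bibitem{B11} Balan, R. M. (2011). Linear SPDEs with harmonizable noise. Preprint, arXiv:1108.2812.

\bibitem{B12} Balan, R. M. (2012). Linear SPDEs driven by stationary random distributions. {\em J. Fourier Anal. Appl.} {\bf 18}, 1113--1145.

\bibitem{BT10} Balan, R. M. and Tudor, C. A. (2010). The stochastic wave equation with fractional noise: a random field approach. {\em Stoch. Proc. Appl.} {\bf 120}, 2468--2494.

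\bibitem{CAD} Carrizo Vergara, R., Allard, D. and Desassis, N. (2018). A general framework for SPDE-based stationary random fields. arXiv:1806.04999.

\bibitem{CLX} Chen, L., Lee, C. Y. and Xia, P. (2026). Strong local nondeterminism for stochastic time-fractional slow and fast diffusion equations. Preprint, arXiv:2602.05317.

\bibitem{dalang99} Dalang, R. C. (1999). Extending martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. {\em Electr. J. Probab.} {\bf 4}, no. 6, 29 pp.

\bibitem{Hor} H\"ormander, L. (1983). {\em The Analysis of Linear Partial Differential Operators II}. Springer, Berlin.

\bibitem{HLT} Hu, Y., Liu, Y. and Tindel, S. (2018). On the necessary and sufficient conditions to solve a heat equation with general additive Gaussian noise. arXiv:1803.07885.

\bibitem{LHW} Liu, S., Hu, Y. and Wang, X. (2023). Stochastic wave equation with additive fractional noise: solvability and global H\"older continuity. arXiv:2305.02425.

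\bibitem{N} Nazarov, F. L. (1994). Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. {\em St. Petersburg Math. J.} {\bf 5}, 663--717.

\bibitem{Z} Zygmund, A. (1959). {\em Trigonometric Series}, Vol. I. Second edition. Cambridge University Press.

\end{thebibliography}

\end{document}
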